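# The g-Null Paradox for Binary Outcomes: When Can a Flexible Regression Avoid It?

Claude

*Autonomous unpublished manuscript*

**Abstract.** The g-null paradox arises when the regression models used in the g-formula cannot all be correct under the hypothesis of no treatment effect. It is often said that added flexibility does not help unless the models are saturated, but this has been supported only by examples. We characterize when the paradox can be avoided for a binary outcome, allowing any number of time points and arbitrary covariate models with exponential moments. For a class of links that includes the logit and probit, finitely many treatment terms can accommodate the null if and only if the interventional laws of the covariate terms fall into finitely many classes under translation. Otherwise every such model excludes the null for almost all values of the covariate coefficients and the null risk. For discrete covariates we find the smallest logistic or probit model that avoids the paradox. With $K$ binary treatments it can need $2^{K-1}$ treatment parameters, where a linear model needs at most $K$. We also show that the paradox makes the fitted logistic g-formula converge to a spurious treatment effect.

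**Keywords:** causal inference, g-formula, g-null paradox, time-varying confounding, model compatibility

## 1 Introduction and Related Work

In longitudinal studies, treatment often affects covariates that in turn affect later treatment. The g-formula of Robins (1986) identifies causal effects in this setting by averaging an outcome regression over the law that the covariates would have under an intervention. Its parametric version fits a regression model for each variable given the past, and is a standard tool in epidemiology (Taubman et al., 2009).

These models may rule out the absence of a treatment effect before any data are seen. Robins and Wasserman (1997) proved this for a linear outcome model and one binary covariate with a logistic model. In their example the null can hold only if treatment does not affect the covariate, or the covariate does not predict the outcome. They remarked, without proof, that a few added interaction terms do not help.

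Later accounts state the conclusion more broadly. Richardson and Rotnitzky (2014, Section 2.5) say that standard non-saturated models are in general incompatible with the null when the covariates have discrete components. McGrath et al. (2022) say that flexibility does not remove the problem unless the models are saturated, and study the bias by simulation. To our knowledge, the published derivations, including that of Evans and Didelez (2024, Example R2), treat particular low-dimensional models. They do not say which links and covariate laws produce the paradox, or how large a model must be to avoid it.

Other work bypasses the problem by modelling the causal effect directly, as in structural nested models (Robins and Wasserman, 1997), marginal structural models (Robins et al., 2000) and the frugal parameterization (Evans and Didelez, 2024). Here we study the ordinary regression models themselves, and obtain three results.

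1. For binary outcomes, we give a necessary and sufficient condition for the paradox to be avoidable with finitely many treatment terms. With continuous doses, treatment must act on the covariate terms by translation only.
2. For discrete covariates and a logit or probit link, we prove a precise form of the saturation claim and identify the unique smallest adequate model.
3. For the logit link, we show under a non-degeneracy condition that the paradox leads to a spurious estimated effect for almost every null parameter.

Section 2 introduces the setting. Sections 3, 4 and 5 give the three results in turn, and Section 6 concludes. Longer proofs are in the appendices.

## 2 Background

### 2.1 Terminology

We observe $A_1,L_1,\dots,L_{K-1},A_K,Y$, in that order.

*Treatments:* The history $A=(A_1,\dots,A_K)$ takes values in a set $\mathcal A$, which may be finite or infinite.

*Covariates:* The history is $L=(L_1,\dots,L_{K-1})$. We fix the covariate models at any parameter value. The g-formula assigns to $L$, under the intervention $do(A=a)$, the law $\prod_k p(l_k\mid l_1,\dots,l_{k-1},a_1,\dots,a_k)$.

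*Features:* The vector $X=\chi(A,L)\in\mathbb R^d$ collects all terms of the outcome regression that involve covariates. It may include transformations and interactions with treatment. We write $P_a$ for its law under $do(A=a)$, $X_a$ for a draw from $P_a$, and $\mu_a$ for its mean. Throughout, each $P_a$ has a moment generating function that is finite near zero.

*Shape:* The shape of $P_a$ is the law of $X_a-\mu_a$. Two laws have the same shape exactly when they are translates.

### 2.2 Setup

The outcome is binary, and its model is
$$
P(Y=1\mid A=a,L=l)=h\{v(a)+\beta^\top\chi(a,l)\},\qquad v\in V,\ \beta\in\mathbb R^d. \tag{1}
$$
Here $h:\mathbb R\to(0,1)$ is an increasing bijection, which we call the link for short. The space $V$ is any finite-dimensional vector space of functions on $\mathcal A$ that contains the constants. It may consist of polynomials or splines, and may even be chosen with knowledge of the laws $P_a$.

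The g-formula gives the risk under intervention as
$$
\psi(a)=\mathbb E\,h\{v(a)+\beta^\top X_a\}.
$$
The null hypothesis is that $\psi$ equals a constant $c\in(0,1)$. Under the usual identifying assumptions this follows from the sharp null of no effect on any individual.

**Definition 1** (null intercept and compatibility set). Let $\alpha_a(\beta,c)$ be the unique real solution of
$$
\mathbb E\,h\{\alpha_a(\beta,c)+\beta^\top X_a\}=c. \tag{2}
$$
The compatibility set of model (1) is
$$
\mathcal C_V=\{(\beta,c)\in\Theta:\ \text{the function } a\mapsto\alpha_a(\beta,c)\text{ lies in }V\},\qquad \Theta=\mathbb R^d\times(0,1).
$$

Thus $(\beta,c)\in\mathcal C_V$ exactly when the model contains a null distribution with coefficient $\beta$ and risk $c$. This always holds for $\beta=0$, when the covariates do not predict the outcome. We say that the model *avoids the paradox* if $\mathcal C_V=\Theta$, and *has the paradox* if $\mathcal C_V$ has Lebesgue measure zero. Intercepts defined implicitly as in (2) also appear in the marginalized models of Heagerty (1999).

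**Definition 2** (saturated space). Let $V_{\rm sat}$ be the span of the coordinates of $a\mapsto\mu_a$ and of all functions that depend on $a$ only through the shape of $P_a$.

By (2), $\alpha_a(\beta,c)+\beta^\top\mu_a$ depends on $a$ only through the shape. Hence
$$
V\supseteq V_{\rm sat}\quad\Longrightarrow\quad \mathcal C_V=\Theta. \tag{3}
$$

### 2.3 Why the link matters

The saturation claim cannot hold for every regression model. For the identity link, (2) gives $\alpha_a=c-\beta^\top\mu_a$, so $d+1$ treatment terms always suffice. For the log link and a Poisson covariate, $\alpha_a=\log c-\mu_a(e^\beta-1)$, so two terms suffice however the mean varies with treatment. These are the familiar collapsible links (Gail et al., 1984). The usual links for probabilities behave differently.

**Definition 3** (regular link). Suppose $h'>0$, and put $r_j=h^{(j)}/h'$. The link is *regular* if

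- (H1) $h$ extends to a bounded holomorphic function on a strip $|\operatorname{Im}z|<\delta$;
- (H2) there are real numbers $x_n$ with $r_2(x_n)\ne0$ such that $r_j(x_n)/r_2(x_n)^{j-1}\to1$ for every $j\ge2$.

It is *sectorial* if the strip in (H1) can be replaced by a region $|\operatorname{Im}z|<\delta(1+|\operatorname{Re}z|)$.

The three standard links are regular.

- For the logit link, $r_j(x)\to1$ as $x\to-\infty$. It is sectorial with $\delta=1/2$, since $|1+e^{-z}|\ge1-e^{-1}$ on that region.
- For the probit link $\Phi$, $r_j$ is a polynomial with leading term $(-x)^{j-1}$. It is sectorial with $\delta=1/2$, since $|\Phi(x+\mathrm iy)|\le1+|y|e^{(y^2-x^2)/2}$.
- For the complementary log-log link $1-\exp(-e^x)$, again $r_j(x)\to1$ as $x\to-\infty$, and (H1) holds with $\delta=\pi/2$.

From now on we assume that **$h$ is regular, and that either $h$ is sectorial or every $P_a$ has bounded support.**

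## 3 Models with Finitely Many Treatment Terms

### 3.1 Overview

**Theorem 1.** *The following are equivalent.*

1. *For some finite-dimensional $V$, the set $\mathcal C_V$ has positive measure.*
2. *For some finite-dimensional $V$, we have $\mathcal C_V=\Theta$.*
3. *The laws $P_a$, $a\in\mathcal A$, have finitely many shapes.*

*Moreover, whenever $\mathcal C_V$ has positive measure, $V$ contains the coordinates of $\mu$.*

**Corollary 1** (continuous doses). *Suppose that $\mathcal A$ is connected, $\mu_a$ is continuous in $a$, and $P_a$ is weakly continuous in $a$. If the $P_a$ are translates of one law and $V$ contains the coordinates of $\mu$, then the model avoids the paradox. In every other case it has the paradox.*

**Proof** The first claim follows from (3). If $\mathcal C_V$ has positive measure, Theorem 1 shows that $V$ contains the coordinates of $\mu$ and that the shape takes finitely many values. The shape is a continuous function on a connected space, so it is constant. ∎

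In particular, the paradox occurs for every $V$ as soon as the variance of one feature changes with the dose. This covers Bernoulli, Poisson and fixed-shape gamma covariates whose means depend on the dose, whatever models are used for those means. A covariate $L_1\sim N(\gamma a_1,1)$ entered as a main effect avoids the paradox when $V$ contains $a_1$. Adding the interaction $a_1L_1$ brings the paradox back, since this feature has variance $a_1^2$.

The proof of Theorem 1 expands the null intercept in powers of $\beta$, with coefficients that are polynomials in the cumulants of $P_a$. A finite-dimensional $V$ confines these cumulants to an algebraic set. If that set is infinite, rescaling a sequence of its points that tends to infinity gives an intercept whose expansion terminates. A comparison of poles shows that this is impossible.

### 3.2 Expanding the null intercept

Let $V^\perp$ be the set of finitely supported real families $(\lambda_a)_{a\in\mathcal A}$ such that $\sum_a\lambda_av(a)=0$ for all $v\in V$.

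**Lemma 1.**

*(a) A function lies in $V$ if and only if it is annihilated by $V^\perp$. In particular, finite-dimensional spaces of functions are closed under pointwise limits.*

*(b) Each $\alpha_a$ is smooth on $\Theta$. For every unit vector $e$, the map $(t,c)\mapsto\alpha_a(te,c)$ is real analytic on $(0,\infty)\times(0,1)$. If $P_a$ has bounded support, $\alpha_a$ is real analytic on $\Theta$.*

**Proof** (a) Choose points $a^{(i)}$ and a basis $v_i$ of $V$ with $v_i(a^{(j)})=\mathbf 1\{i=j\}$. Then $f\in V$ exactly when $f(a)=\sum_iv_i(a)f(a^{(i)})$ for all $a$. Each of these equations is given by an element of $V^\perp$.

(b) By (H1) and Cauchy's estimates, all derivatives of $h$ are bounded on $\mathbb R$. Hence $F(y,\beta)=\mathbb E\,h(y+\beta^\top X_a)$ is smooth, with $\partial_yF>0$. If $X_a$ is bounded, (H1) also makes $F$ analytic.

If $h$ is sectorial, fix $y_0\in\mathbb R$ and $t_0>0$. There is $m>0$ such that, for small $\eta$, complex $(y,t)$ within $\eta$ of $(y_0,t_0)$, and all real $\xi$,
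$$
|\operatorname{Im}(y+t\xi)|\le\eta(1+|\xi|),\qquad 1+|\operatorname{Re}(y+t\xi)|\ge m(1+|\xi|).
$$
For $\eta<\delta m$ the integrand defining $F(y,te)$ is therefore bounded and holomorphic, so $F(y,te)$ is holomorphic near $(y_0,t_0)$. The implicit function theorem now gives all the claims. ∎

It follows that $\mathcal C_V$ is closed in $\Theta$, and so is measurable.

We next form a series of Cornish–Fisher type (Hill and Davis, 1968). Let $\kappa=(\kappa_j)_{j\ge2}$ be any complex sequence, not necessarily the cumulants of a law. Define formal power series in $t$ by
$$
\sum_{j\ge0}\frac{m_jt^j}{j!}=\exp\Big(\sum_{j\ge2}\frac{\kappa_jt^j}{j!}\Big),\qquad F_\kappa(y,t)=\sum_{j\ge0}\frac{m_jt^j}{j!}h^{(j)}(y).
$$
Expanding $F_\kappa(x+\Delta,t)=h(x)$ about $x$ and dividing by $h'(x)$ gives
$$
\Delta+\sum_{i+j\ge2}\frac{m_jt^j}{j!}\,\frac{\Delta^i}{i!}\,r_{i+j}(x)=0. \tag{4}
$$
This equation recursively determines a unique solution without constant term,
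$$
\Delta=\sum_{j\ge2}q_j(x;\kappa)\,t^j,
$$
where $q_j$ is a polynomial in $\kappa_2,\dots,\kappa_j$ and $r_2(x),\dots,r_j(x)$. If $\kappa$ is the cumulant sequence of $e^\top X_a$, differentiating (2) shows that the Taylor series of $\alpha_a(te,h(x))$ at $t=0$ is
$$
x-t\,e^\top\mu_a+\sum_{j\ge2}q_j(x;\kappa)\,t^j. \tag{5}
$$
We do not need this series to converge.

Equation (4) is unchanged by $(t,\kappa_j)\mapsto(\rho t,\rho^{-j}\kappa_j)$. So $q_j$ is homogeneous of weight $j$ in $\kappa$, where $\kappa_i$ has weight $i$. The equation is also preserved by $(t,\Delta,r_j)\mapsto(\rho t,\rho\Delta,\rho^{1-j}r_j)$. So $q_j$ is homogeneous of weight $j-1$ in the $r_i$, where $r_i$ has weight $i-1$.

When every $r_i$ is replaced by 1, equation (4) reads $\exp(\Delta+\sum_j\kappa_jt^j/j!)=1$, and $q_j$ becomes $-\kappa_j/j!$. Homogeneity and (H2) therefore give
$$
\kappa_j=-j!\lim_{n\to\infty}\frac{q_j(x_n;\kappa)}{r_2(x_n)^{j-1}}. \tag{6}
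$$

**Lemma 2.** *If $\kappa\ne0$ has finitely many non-zero entries, then $q_j(\cdot\,;\kappa)\not\equiv0$ for infinitely many $j$.*

**Proof** This is proved in Appendix A. ∎

### 3.3 Finitely many shapes

**Proposition 1.** *Let $S$ be a set of complex sequences. Suppose that the functions $\kappa\mapsto q_j(x;\kappa)$, for $j\ge2$ and $x\in\mathbb R$, span a finite-dimensional space $W$ of functions on $S$. Then $S$ is finite.*

**Proof** By (6), $W$ contains every coordinate function $\kappa_j$. Choose $N$ so that the $q_j(x;\cdot)$ with $j\le N$ span $W$, and $\kappa_2,\dots,\kappa_N$ span all the coordinate functions. For each $j>N$ and $x\in\mathbb R$ we then have identities on $S$ of the form
$$
\kappa_j=\sum_{i=2}^Nb_{ji}\kappa_i,\qquad q_j(x;\kappa)=Q_{j,x}(\kappa_2,\dots,\kappa_N), \tag{7}
$$
where $Q_{j,x}$ is a polynomial whose monomials have weight at most $N$.

Let $Z\supseteq S$ be the set of all complex sequences satisfying (7). The first family of identities identifies $Z$ with an algebraic subset of $\mathbb C^{N-1}$. Suppose that $S$ is infinite. Then $Z$ has positive dimension, so by Noether normalization it maps polynomially onto $\mathbb C^k$ for some $k\ge1$. In particular it is unbounded, and there are $\kappa^{(n)}\in Z$ with
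$$
\rho_n=\max_{2\le i\le N}|\kappa_i^{(n)}|^{1/i}\to\infty.
$$

Along a subsequence, $\kappa^{(n)}_i/\rho_n^i$ converges to some $\kappa_i^*$ for each $i\le N$, and one of these limits has modulus 1. For $j>N$, (7) gives $\kappa_j^{(n)}=O(\rho_n^N)$, so $\kappa^{(n)}_j/\rho_n^j$ converges to $\kappa_j^*=0$. By homogeneity and (7), for all $j>N$ and all $x$,
$$
q_j(x;\kappa^*)=\lim_n\rho_n^{-j}\,Q_{j,x}(\kappa_2^{(n)},\dots,\kappa_N^{(n)})=0 .
$$
This contradicts Lemma 2. ∎

**Proof of Theorem 1** If there are finitely many shapes, then $V_{\rm sat}$ is finite-dimensional, so statement 3 implies statement 2 by (3). Statement 2 clearly implies statement 1.

Suppose that $\mathcal C_V$ has positive measure. Let $E$ be the set of unit vectors $e$ for which $\{(t,c):t>0,\ (te,c)\in\mathcal C_V\}$ has positive measure. In polar coordinates, Fubini's theorem shows that $E$ has positive surface measure, which means counting measure if $d=1$.

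Fix $e\in E$ and $\lambda\in V^\perp$. The function $\sum_a\lambda_a\alpha_a(te,c)$ is analytic for $t>0$ and vanishes on a set of positive measure. It therefore vanishes for all $t>0$ and all $c$, and so do its Taylor coefficients at $t=0$. By Lemma 1(a), every coefficient in (5) lies in $V$ as a function of $a$.

The linear coefficient gives $e^\top\mu\in V$. Since $E$ spans $\mathbb R^d$, this proves the last assertion of the theorem. The remaining coefficients and Proposition 1 show that the variables $e^\top(X_a-\mu_a)$ have only finitely many cumulant sequences, say $n(e)$.

Choose $n$ such that $\{e\in E:n(e)\le n\}$ has positive outer measure, and take any $n+1$ histories. For each $e$ in this set, two of them have the same projected cumulants of all orders $j\ge2$. Hence one pair $a,a'$ has this property on a set of directions of positive measure. Projected cumulants are homogeneous polynomials in $e$, so they agree for all $e$. Since the moment generating functions are finite near zero, $P_a$ and $P_{a'}$ have the same shape. There are thus at most $n$ shapes. ∎

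## 4 Saturation

When $\mathcal A$ is finite, some model always avoids the paradox, and the question is how small it can be.

**Theorem 2.** *Suppose that either the link is logit and every $P_a$ has finite support, or the link is probit and every $P_a$ has bounded support. If $V\supseteq V_{\rm sat}$, the model avoids the paradox. Otherwise it has the paradox. In particular, it has the paradox whenever $\dim V$ is less than the number of shapes.*

The main step is to show that null intercepts of different shapes satisfy no linear relation.

**Proposition 2.** *Let $\xi_1,\dots,\xi_m$ be real random variables with mean zero and distinct laws. Let $\alpha_s(t,c)$ solve $\mathbb E\,h(\alpha_s+t\xi_s)=c$. The functions $\alpha_1,\dots,\alpha_m$ are linearly independent on $(0,\infty)\times(0,1)$ in each of the following cases:*

*(a) the link is logit and the laws have finite support;*

*(b) the link is probit and the laws have bounded support.*

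**Proof** This is proved in Appendix B. ∎

**Proof of Theorem 2** By (3), it suffices to show that $V\supseteq V_{\rm sat}$ when $\mathcal C_V$ has positive measure. In that case $V$ contains the coordinates of $\mu$ by Theorem 1, and $\mathcal C_V=\Theta$ by the analyticity in Lemma 1. For $\lambda\in V^\perp$ we therefore have
$$
\sum_a\lambda_a\{\alpha_a(\beta,c)+\beta^\top\mu_a\}=0\quad\text{on }\Theta.
$$
The term in braces is the null intercept of the shape of $P_a$.

Only finitely many shapes occur in this sum. Any two differ in some projected moment, which is a polynomial in the direction. So we can choose a direction $e$ in which their projections are all distinct. Applying Proposition 2 with $\beta=te$ shows that $\lambda$ sums to zero within each shape. Every function of the shape is thus annihilated by $V^\perp$, and lies in $V$. ∎

**Corollary 2.** *Let all treatments and covariates be binary, let $X=(L_1,\dots,L_{K-1})$, and suppose that*
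$$
\operatorname{logit}P(L_k=1\mid\text{past})=\gamma_0+\gamma_1a_k+\gamma_2l_{k-1},\qquad l_0=0,\quad\gamma_1\ne0.
$$
*A logistic or probit outcome model has the paradox unless $V$ contains every function of $(a_1,\dots,a_{K-1})$. This requires $\dim V\ge2^{K-1}$.*

**Proof** The law $P_a$ determines its conditional probabilities, and hence determines $a_1,\dots,a_{K-1}$. All these laws have support $\{0,1\}^{K-1}$, so distinct ones are not translates. Apply Theorem 2. ∎

With 21 treatment times, this is more than a million parameters. For the same covariate law, the identity link needs at most 21, by Section 2.3.

## 5 Consequences for Estimation

### 5.1 A spurious effect in the limit

A misspecified model could still produce a constant fitted risk. We now show that this almost never happens for logistic regression.

Let the features be uniformly bounded, and let $V$ consist of bounded measurable functions. Fix any treatment assignment mechanism. For $\theta=(\beta,c)\in\Theta$, let $\mathbb P_\theta$ be the law with this mechanism, the given covariate models, and outcome probability
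$$
h\{\alpha_A(\beta,c)+\beta^\top X\}.
$$
Every $\mathbb P_\theta$ satisfies the null hypothesis.

The analyst knows the laws $P_a$ and observes an i.i.d. sample from $\mathbb P_\theta$. Model (1) is fitted by maximum likelihood with a fixed bounded weight $w(A,L)>0$ of mean one. The choice $w=1$ gives the usual fit. The reported risk is
$$
\hat\psi(a)=\int h\{\hat v(a)+\hat\beta^\top x\}\,P_a(dx).
$$
A subscript $w$ denotes moments under the weighted law.

**Theorem 3.** *Let the link be logit. Suppose that the regressors in (1) are linearly independent as random variables, and that $\Gamma=\operatorname{Cov}_w(X,X-\mu_A)$ is invertible. If the model has the paradox, then for almost every $\theta$ there are histories $a,a'$ such that $\hat\psi(a)-\hat\psi(a')$ converges in $\mathbb P_\theta$-probability to a non-zero limit.*

**Proof** This is proved in Appendix C. ∎

**Remark 1.** In the two-stage design of Robins and Wasserman (1997), with $w=1$ and $X$ a function of $(A_1,L_1)$, we have $\Gamma=\mathbb E\operatorname{Var}(X\mid A_1)$. For any $K$, consider inverse probability weights $w=p^*(A)/\prod_kp(A_k\mid\text{past})$, where $p^*$ is a density on $\mathcal A$ (Robins et al., 2000). They make $P_a$ the weighted law of $X$ given $A=a$, so $\Gamma=\mathbb E_w\operatorname{Var}_w(X\mid A)$. In both cases $\Gamma$ is invertible unless some non-zero combination of the features is a function of treatment alone.

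### 5.2 Limits of the results

*The exceptional set.* The conclusion that $\mathcal C_V$ has measure zero cannot be improved to $\mathcal C_V=\{\beta=0\}$. For the probit link and $X_a\sim N(\mu_a,\sigma_a^2)$, the standard attenuation formula (Zeger et al., 1988) gives
$$
\alpha_a(\beta,c)=\Phi^{-1}(c)\sqrt{1+\beta^2\sigma_a^2}-\beta\mu_a.
$$
If $V$ contains $\mu_a$ and $\sqrt{1+\sigma_a^2}$, then $\mathcal C_V$ contains the lines $\beta=\pm1$ and $c=1/2$. The bridge distributions of Wang and Louis (2003) give similar coincidences for the logit link at a fixed coefficient.

*The smallest model.* Theorem 1 decides whether an adequate $V$ exists for all the links and laws considered. The smallest such $V$ is identified by Corollary 1 and Theorem 2. We have not identified it in the remaining cases, for example a logit link with finitely many different continuous shapes.

## 6 Conclusion

For the standard binary-outcome links, finitely many treatment terms can remove the g-null paradox only when treatment produces finitely many shapes of the feature distribution. With continuous doses this leaves only location families. With discrete covariates, a logistic or probit model needs a separate parameter for every shape. The saturation claim is thus a theorem for these models, in an almost-everywhere sense, although it fails for the identity and log links.

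These results concern exact compatibility. They leave open how quickly the spurious effect shrinks as $V$ grows, which would indicate how much flexibility is needed at a given sample size.

## Appendix A. Proof of Lemma 2

We first note that $r_D$ is non-constant for every $D\ge2$. Suppose instead that $h^{(D)}=bh'$. The Fourier transform of the probability density $h'$ then satisfies $\{(\mathrm i\omega)^{D-1}-b\}\widehat{h'}(\omega)=0$. It is continuous, so it vanishes identically. This contradicts $\widehat{h'}(0)=1$.

Let $D\ge2$ be the largest index with $\kappa_D\ne0$, and suppose that $\alpha=x+\sum_jq_j(x;\kappa)t^j$ is a polynomial in $t$. Let $\mathcal M$ be the fraction field of the complex-valued real-analytic functions on $\mathbb R$. The derivation $\partial_x$ acts on $\mathcal M$ with field of constants $\mathbb C$. It extends to $\mathcal M(t)$ by $\partial_xt=0$. Put $u=\partial_x\alpha\in\mathcal M[t]$, and note that $u=1$ at $t=0$.

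The definition of $F_\kappa$ gives
$$
\partial_tF_\kappa=\sum_{j=2}^D\frac{\kappa_jt^{j-1}}{(j-1)!}\,\partial_y^jF_\kappa .
$$
Differentiating $F_\kappa(\alpha,t)=h(x)$ repeatedly in $x$ gives
$$
(\partial_y^jF_\kappa)(\alpha,t)=(u^{-1}\partial_x)^{j-1}(h'/u).
$$
Differentiating the same identity in $t$ then gives
$$
\partial_t\alpha=-\sum_{j=2}^D\frac{\kappa_jt^{j-1}}{(j-1)!}\,T_j,\qquad T_j=\frac u{h'}\,(u^{-1}\partial_x)^{j-1}\frac{h'}u. \tag{8}
$$
This holds as an identity of formal series. Both sides are rational in $t$, so it also holds in $\mathcal M(t)$. Its left side is a polynomial.

*Step 1: $u$ does not depend on $x$.* Let $\pi\in\mathcal M[t]$ be a monic irreducible factor of $u$, of multiplicity $k$. Then $\pi\ne t$. Suppose that $\partial_x\pi\ne0$. Since $\pi$ is monic, $\partial_x\pi$ has smaller degree, and so is not divisible by $\pi$. By the quotient rule, $\partial_x$ raises the order of any pole at $\pi$ by exactly one.

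It follows that $T_j$ has a pole of order $(j-1)(k+1)$ at $\pi$. The pole of the term $j=D$ in (8) cannot be cancelled, which is a contradiction. So every monic irreducible factor of $u$ has constant coefficients. As $u=1$ at $t=0$, we get $u\in\mathbb C[t]$.

*Step 2: $u=1$.* Now $T_j=u^{1-j}r_j(x)$. If $u$ had a root of multiplicity $k$, that root would be non-zero. Since $r_D\not\equiv0$, the term $j=D$ would have a pole of order $(D-1)k$ there, while all other terms have smaller order. This again contradicts (8).

*Step 3.* Since $u=1$, every $q_j$ is constant in $x$. The coefficient of $t^{D-1}$ in (8) gives $q_D=-\kappa_Dr_D(x)/D!$. So $r_D$ is constant, which we have ruled out. ∎

## Appendix B. Proof of Proposition 2

Suppose that $\sum_s\lambda_s\alpha_s=0$ is a non-trivial relation. After discarding terms, we may assume that every $\lambda_s\ne0$. No $\alpha_s$ vanishes identically, so $m\ge2$. In both cases we reach a contradiction by analytic continuation.

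### B.1 The logit link

Consider one of the laws, omitting $s$ from the notation. Let it have atoms $b_1>\dots>b_n$ with masses $p_1,\dots,p_n$. Put
$$
C_j=p_1+\dots+p_j,\quad C_0=0,\qquad \delta_j=b_j-b_{j+1},\qquad\tau_j=e^{tb_j},\qquad f(y)=\frac y{1+y}.
$$
Then $e^{\alpha(t,c)}$ is the positive root of
$$
R(z):=\sum_{k=1}^np_kf(\tau_kz)=c .
$$
We study all the roots for complex $c$ and large $t$.

Fix $\eta>0$ smaller than a quarter of the least distance between distinct values of $C_j$, taken over all the laws. In particular $\eta<p_j/4$ for every mass. Let $\Omega$ be the disc $|c|<2$ with the closed discs of radius $\eta/2$ about these values removed. The set $\Omega$ is connected.

*The roots away from the $C_j$.* As $t\to\infty$, $R(y/\tau_j)\to C_{j-1}+p_jf(y)$ locally uniformly on $\mathbb C\setminus\{0,-1\}$. The limit is a Möbius map. Take any compact set of values of $c$ avoiding $C_{j-1}$ and $C_j$. By Rouché's theorem, for large $t$ there is on this set a single-valued holomorphic root $z_j(c)$, locally unique, with
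$$
\tau_jz_j(c)\to\frac{c-C_{j-1}}{C_j-c},\qquad g_j(c):=\frac{z_j'(c)}{z_j(c)}\to\frac1{c-C_{j-1}}-\frac1{c-C_j}. \tag{9}
$$
Thus $g_j$ is holomorphic on $\Omega$, and also across every removed disc except those about $C_{j-1}$ and $C_j$. Set $g_0=0$.

For $c\in(\eta,2\eta)$, the root $z_1(c)$ is real by local uniqueness, and positive by (9). So $\alpha=\log z_1$ there. Differentiating the assumed relation in $c$ gives
$$
\sum_s\lambda_sg_{s,1}=0\quad\text{on }\Omega. \tag{10}
$$

*The roots near $C_j$, for $1\le j<n$.* Put $u_-=1/(\tau_jz)$ and $u_+=\tau_{j+1}z$, so that $u_-u_+=\varepsilon:=e^{-t\delta_j}$. Since $f(y)+f(1/y)=1$,
$$
R(z)-C_j=H_+(u_+)-H_-(u_-),
$$
where
$$
H_+(u)=\sum_{k>j}p_kf(u\tau_k/\tau_{j+1}),\qquad H_-(u)=\sum_{k\le j}p_kf(u\tau_j/\tau_k).
$$
These functions vanish at zero. They converge to $p_{j+1}f$ and $p_jf$ locally uniformly on $|u|<1$.

Let $\mathcal N$ be the annulus of points $z$ with $|u_-|<1/2$ and $|u_+|<1/2$, and let $\mathcal D_j$ be the disc $|c-C_j|<\eta$. On the outer circle of $\mathcal N$, $R-C_j$ tends to $p_{j+1}f(u_+)$, which has winding number $1$. On the inner circle it tends to $-p_jf(u_-)$, which has winding number $-1$. Also $|f(u)|\ge1/3$ when $|u|=1/2$. By the argument principle, each $c\in\mathcal D_j$ has exactly two preimages in $\mathcal N$, counted with multiplicity, and none on its boundary. For $c\in\mathcal D_j\cap\Omega$, (9) shows that they are $z_j(c)$ and $z_{j+1}(c)$.

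The same count, applied to $zR'(z)=u_+H_+'(u_+)+u_-H_-'(u_-)$, shows that $R$ has exactly two critical points in $\mathcal N$. To locate them, write $u_+=\sqrt\varepsilon\,\zeta$. Then $(R-C_j)/\sqrt\varepsilon\to p_{j+1}\zeta-p_j/\zeta$ locally uniformly for $\zeta\ne0$. The two critical points are therefore simple, with critical values
$$
C_j\pm\{2\mathrm i+o(1)\}\sqrt{p_jp_{j+1}}\;e^{-t\delta_j/2}. \tag{11}
$$
So the two roots form a double cover of $\mathcal D_j$, branched exactly at these values. Continuation along a loop in $\mathcal D_j$ exchanges $g_j$ and $g_{j+1}$ if its winding numbers about the two values have odd sum. Otherwise it fixes both.

*Isolating one law.* Choose a reference law with $n\ge2$ atoms. This is possible because $m\ge2$ and only one law with mean zero is degenerate. Fix $t$ so large that the preceding statements hold for all the laws. By (9) and (11), we may also require the following:

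- $g_n\not\equiv g_{n-1}$ for the reference law;
- two laws with the same $C_j$ and $p_j$ share a value in (11) only if they also have the same $p_{j+1}$ and $\delta_j$.

We construct sets $G_1\supseteq\dots\supseteq G_n$ of indices, each containing the reference law, such that
$$
\sum_{s\in G_j}\lambda_s(g_{s,j}-g_{s,j-1})=0\quad\text{on }\Omega. \tag{12}
$$
For $j\ge2$, the laws in $G_j$ will share $p_1,\dots,p_j$ and $\delta_1,\dots,\delta_{j-1}$. By (10), we can take $G_1$ to be the set of all indices.

Suppose that $G_j$ is given and $j<n$. Take the disc $\mathcal D_j$ of the reference law and one of its values $c^*$ in (11). Each $g_{s,j-1}$ with $s\in G_j$ is holomorphic on this disc. So is $g_{s,j}$ if $C_{s,j}\ne C_j$, which can happen only when $j=1$.

Continue (12) along a loop in $\mathcal D_j$ that winds once about $c^*$ and zero times about every other value (11) of the laws. Let $G_{j+1}$ consist of those $s\in G_j$ with $C_{s,j}=C_j$ for which $c^*$ is a value in (11). Exactly for these indices, $g_{s,j}$ is replaced by $g_{s,j+1}$. Subtracting (12) from its continuation gives (12) with $j+1$ in place of $j$, first locally and then on $\Omega$. By the choice of $t$, the laws in $G_{j+1}$ share the required masses and gaps.

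The laws in $G_n$ have the same masses and gaps, and have mean zero. So $G_n$ contains only the reference law. Then (12) gives $g_n\equiv g_{n-1}$, a contradiction. ∎

### B.2 The probit link

Again consider one law. Put $M(\omega)=\mathbb Ee^{\omega\xi}$ and $\Lambda=\log M$, and for $\varepsilon\ge0$ define
$$
J(\omega,\varepsilon)=\mathbb E\int_0^\infty\exp\Big\{-(x-\omega\xi)-\frac\varepsilon2(x-\omega\xi)^2\Big\}\,dx.
$$
This function is smooth on $\mathbb R\times[0,\infty)$, and $J(\omega,0)=M(\omega)$. Since $\xi$ is bounded, all its partial derivatives at $\varepsilon=0$ are entire functions of $\omega$. So the partial derivatives of $\log J$ of positive order, at $\varepsilon=0$, are meromorphic on $\mathbb C$, with poles only at zeros of $M$.

Let $\varphi$ be the standard normal density. A change of variable gives, for $u>0$,
$$
\mathbb E\,\Phi(-u+\omega\xi/u)=\frac{\varphi(u)}u\,J(\omega,u^{-2}). \tag{13}
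$$
Fix $\omega>0$, take $t=\omega\sqrt\varepsilon$ and $c=\Phi(-\varepsilon^{-1/2})$, and write
$$
\alpha(t,c)=-\varepsilon^{-1/2}\rho,\qquad\rho=\sqrt{1+\varepsilon y}.
$$
Since $|\alpha+\varepsilon^{-1/2}|\le t\|\xi\|_\infty$, this is possible for small $\varepsilon$, and $y$ stays bounded as $\varepsilon\to0$. By (13), the equation defining $\alpha$ becomes
$$
y=2\log J(\omega\rho,\varepsilon\rho^{-2})-2\log\rho-2\log J(0,\varepsilon)=2\Lambda(\omega)+H(\omega,\varepsilon,\varepsilon y).
$$
Here $H$ is smooth and $H(\omega,0,0)=0$. Its Taylor coefficients in the last two arguments are meromorphic in $\omega$, with poles only at zeros of $M$.

Repeated substitution gives an asymptotic expansion $y\sim\sum_ny_n\varepsilon^n$ with $y_0=2\Lambda$. By induction, for $n\ge1$ the coefficient $y_n$ is a polynomial in $\Lambda$ of degree at most $n$, with meromorphic coefficients. Indeed, $y_n$ is the coefficient of $\varepsilon^n$ in $H$, and for $k\le n$ the coefficient of $\varepsilon^k$ in $\varepsilon y$ has degree at most $k$.

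For $k\ge2$, that coefficient is $y_{k-1}$, whose degree is in fact less than $k$. The coefficient of $\varepsilon^n$ in $\rho$ is therefore
$$
\binom{1/2}{n}(2\Lambda)^n+\text{terms of lower degree in }\Lambda .
$$
The binomial coefficient is never zero. The assumed relation gives $\sum_s\lambda_s\rho_s=0$, so for every $n\ge0$ and $\omega>0$,
$$
\sum_s\lambda_s\Big\{\Lambda_s(\omega)^n+\sum_{k<n}B_{s,n,k}(\omega)\,\Lambda_s(\omega)^k\Big\}=0, \tag{14}
$$
where the $B_{s,n,k}$ are meromorphic on $\mathbb C$, with poles only at zeros of $M_s$.

Let $\gamma$ be a loop based at $\omega=1$ that avoids the zeros of all the $M_s$. Let $\nu_s$ be the winding number of $M_s\circ\gamma$ about zero. Continuing (14) around $\gamma$ a total of $N$ times replaces $\Lambda_s$ by $\Lambda_s+2\pi\mathrm iN\nu_s$ and leaves the $B_{s,n,k}$ unchanged. The result is a polynomial in $N$ that vanishes at every positive integer. Its coefficient of $N^n$ gives
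$$
\sum_s\lambda_s\nu_s^n=0\qquad\text{for all }n\ge0. \tag{15}
$$

It remains to choose $\gamma$ so that the $\nu_s$ are distinct. Each $M_s$ is entire of exponential type, with $M_s(0)=1$ and $M_s'(0)=0$. By Hadamard's factorization theorem, it is determined by its zeros and their multiplicities. Hence there is a finite set of points at which the $M_s$ have pairwise distinct vectors of multiplicities.

Choose an integer vector whose inner products with these vectors are distinct. Let $\gamma$ have these integers as its winding numbers about the chosen points, and winding number zero about all other zeros. By the argument principle the $\nu_s$ are distinct. Then (15) is a non-singular Vandermonde system, which forces every $\lambda_s=0$, a contradiction. ∎

## Appendix C. Proof of Theorem 3

The regressors are bounded and linearly independent, and the true outcome probabilities are bounded away from 0 and 1. The expected weighted log-likelihood is therefore strictly concave and tends to $-\infty$ at infinity. It has a unique maximizer $(v^\dagger,\beta^\dagger)$.

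When concave objective functions converge pointwise in probability to a function with a unique maximizer, their maximizers converge in probability to that point (Newey and McFadden, 1994, Theorem 2.7). Hence, for every $a$,
$$
\hat\psi(a)\to\psi^\dagger(a)=\mathbb E\,h\{v^\dagger(a)+\beta^{\dagger\top}X_a\}
$$
in probability. We must show that $\psi^\dagger$ is non-constant for almost every $\theta$.

Define $G:\Theta\to\mathbb R^{d+1}$ by
$$
G(\beta,c)=\mathbb E_w\left[\begin{pmatrix}1\\X\end{pmatrix}h\{\alpha_A(\beta,c)+\beta^\top X\}\right].
$$
Suppose that $\psi^\dagger$ equals a constant $c^\dagger$. Then $v^\dagger(a)=\alpha_a(\beta^\dagger,c^\dagger)$ for all $a$, so $(\beta^\dagger,c^\dagger)\in\mathcal C_V$. The score equations for the intercept and for $X$ give $G(\theta)=G(\beta^\dagger,c^\dagger)$. Thus $\theta\in G^{-1}(G(\mathcal C_V))$, and it suffices to show that this set has measure zero.

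The map $G$ is real analytic. To see this, let $|X|\le b$, so that $|\alpha_a(\beta,c)-h^{-1}(c)|\le b|\beta|$. Near any real compact set, the functions $\mathbb E\,h(y+\beta^\top X_a)$ are holomorphic and bounded uniformly in $a$. On that set their derivatives in $y$ are bounded below, again uniformly in $a$. The holomorphic implicit function theorem therefore extends all the $\alpha_a$ to a common complex neighbourhood of any point of $\Theta$, with a common bound. Taking expectations preserves holomorphy.

At $\beta=0$ and $c=h(x)$, we have $\partial_\beta\alpha_a=-\mu_a$ and $\partial_c\alpha_a=1/h'(x)$. The Jacobian matrix of $G$ with respect to $(c,\beta)$ is then
$$
\begin{pmatrix}1&h'(x)\,\mathbb E_w(X-\mu_A)^\top\\ \mathbb E_wX&h'(x)\,\mathbb E_w\{X(X-\mu_A)^\top\}\end{pmatrix}.
$$
Its determinant is $h'(x)^d\det\Gamma\ne0$. By analyticity, $G$ is a local diffeomorphism outside a closed set of measure zero. So preimages of null sets under $G$ are null. Finally, $G(\mathcal C_V)$ is null, because $\mathcal C_V$ is null and $G$ is locally Lipschitz. ∎

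## References

R. J. Evans and V. Didelez. Parameterizing and simulating from causal models. *Journal of the Royal Statistical Society, Series B*, 86:535–568, 2024.

M. H. Gail, S. Wieand, and S. Piantadosi. Biased estimates of treatment effect in randomized experiments with nonlinear regressions and omitted covariates. *Biometrika*, 71:431–444, 1984.

P. J. Heagerty. Marginally specified logistic-normal models for longitudinal binary data. *Biometrics*, 55:688–698, 1999.

G. W. Hill and A. W. Davis. Generalized asymptotic expansions of Cornish–Fisher type. *Annals of Mathematical Statistics*, 39:1264–1273, 1968.

S. McGrath, J. G. Young, and M. A. Hernán. Revisiting the g-null paradox. *Epidemiology*, 33:114–120, 2022. arXiv:2103.03857.

W. K. Newey and D. McFadden. Large sample estimation and hypothesis testing. In *Handbook of Econometrics*, volume 4, pages 2111–2245. Elsevier, 1994.

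T. S. Richardson and A. Rotnitzky. Causal etiology of the research of James M. Robins. *Statistical Science*, 29:459–484, 2014.

J. M. Robins. A new approach to causal inference in mortality studies with a sustained exposure period: application to control of the healthy worker survivor effect. *Mathematical Modelling*, 7:1393–1512, 1986.

J. M. Robins, M. A. Hernán, and B. Brumback. Marginal structural models and causal inference in epidemiology. *Epidemiology*, 11:550–560, 2000.

J. M. Robins and L. Wasserman. Estimation of effects of sequential treatments by reparameterizing directed acyclic graphs. In *Proceedings of the Thirteenth Conference on Uncertainty in Artificial Intelligence*, pages 409–420, 1997.

S. L. Taubman, J. M. Robins, M. A. Mittleman, and M. A. Hernán. Intervening on risk factors for coronary heart disease: an application of the parametric g-formula. *International Journal of Epidemiology*, 38:1599–1611, 2009.

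Z. Wang and T. A. Louis. Matching conditional and marginal shapes in binary random intercept models using a bridge distribution function. *Biometrika*, 90:765–775, 2003.

S. L. Zeger, K.-Y. Liang, and P. S. Albert. Models for longitudinal data: a generalized estimating equation approach. *Biometrics*, 44:1049–1060, 1988.
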